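\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ta}{{\boldsymbol\theta}}
\newcommand{\Bad}{\mathbf{Bad}}

\begin{document}
\title[Inhomogeneous bad on curves]{An elementary proof that inhomogeneous bad is winning on curves}
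\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Datta and Shao that weighted inhomogeneous badly approximable vectors, with a Lipschitz shift, are absolute winning on nondegenerate analytic curves. The homogeneous theorem of Beresnevich, Nesharim and Yang is not assumed, and is obtained as a special case. The proof is an explicit strategy in the absolute game. It needs no quantitative nondivergence, fractal measures, generalized Cantor sets or transference. It also applies to nondegenerate curves that are only finitely differentiable.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the points of a curve in $\R^n$ that are badly approximable with respect to a weight and a shift. A \textit{weight} is a vector $\br=(r_1,\dots,r_n)$ whose entries are nonnegative and add up to $1$. For a weight $\br$ and a map $\ta=(\theta_i)_{i=1}^n:\R^n\to\R^n$, put
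\[
\Bad_{\ta}(\br):=\Big\{\bx\in\R^n:\liminf_{q\in\Z,\ |q|\to\infty}|q|\max_{1\le i\le n}|qx_i-\theta_i(\bx)|_{\Z}^{1/r_i}>0\Big\}.
\]
Here $|\cdot|_\Z$ is the distance to $\Z$, and a term with $r_i=0$ is read as $0$. The homogeneous set $\Bad(\br)$ corresponds to $\ta=\mathbf 0$.

For equal weights, Schmidt \cite{Schmidt} proved that $\Bad(\br)$ is winning for the game that now bears his name. His conjecture on intersections for different weights in the plane was proved in \cite{BPV}, and Davenport's problem on planar curves was solved in \cite{BV14}. Both results were carried to higher dimensions in \cite{Ber,Yang}. The winning property on planar curves, with a constant shift allowed, is due to An, Beresnevich and Velani \cite{ABV}. In all dimensions, Beresnevich, Nesharim and Yang \cite{BNY22} showed that $\Bad(\br)$ is absolute winning, in the sense of McMullen \cite{McM}, on nondegenerate analytic curves. An analytic map $\varphi=(\varphi_1,\dots,\varphi_n)$ on an open interval is called \textit{nondegenerate} when $1,\varphi_1,\dots,\varphi_n$ are linearly independent over $\R$.

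Our purpose is to give a new proof of the following extension of \cite{BNY22}, due to Datta and Shao.

\begin{theorem}[{\cite[Theorem 1.1]{DS}}]\label{thm:main}
Let $\br$ be a weight, $U\subset\R$ an open interval and $\varphi:U\to\R^n$ a nondegenerate analytic map. If each component of $\ta:\R^n\to\R^n$ is Lipschitz on $\varphi(U)$, then $\varphi^{-1}(\Bad_\ta(\br))$ is absolute winning on $U$.
\end{theorem}

The proof in \cite{DS} refines the Cantor set of \cite{BNY22} and quotes the estimates for its removal rates. Those estimates rest on an auxiliary diagonal flow and on quantitative nondivergence for fractal measures \cite{KLW}. The winning property is then deduced from a criterion in \cite{BHNS}. The recent homogeneous results for matrices \cite{Wu} and for analytic manifolds \cite{DS26} use the same kinds of tools. We use none of them, and play the game directly.

Analyticity enters only through the Wronskian $\Wr_\varphi:=\det(\varphi_i^{(j)})_{1\le i,j\le n}$, so we prove the following statement.

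\begin{theorem}\label{thm:twin}
Let $\br$ be a weight, $U\subset\R$ an open interval and $\varphi:U\to\R^n$ a $C^n$ map such that the zeros of $\Wr_\varphi$ do not accumulate in $U$. Let $\theta_1,\dots,\theta_n:U\to\R$ be locally Lipschitz. Then
\[
S:=\Big\{x\in U:\liminf_{q\in\Z,\ |q|\to\infty}|q|\max_{1\le i\le n}|q\varphi_i(x)-\theta_i(x)|_{\Z}^{1/r_i}>0\Big\}
\]
is absolute winning on $U$.
\end{theorem}

Theorem \ref{thm:main} follows on taking the shifts $\theta_i\circ\varphi$. Indeed, in that setting $\varphi_1',\dots,\varphi_n'$ are linearly independent analytic functions. It is classical that the Wronskian of such functions is not identically zero (see \cite{BD}), and so its zeros do not accumulate in $U$.

\subsection*{Remarks}
\begin{enumerate}
\item The case $\ta=\mathbf 0$ gives a new proof of \cite[Theorem 1.1]{BNY22}.
\item The inhomogeneous forms of Davenport's problem and of Schmidt's conjecture, \cite[Corollaries 1.1 and 1.2]{DS}, are consequences of Theorem \ref{thm:main}, as explained there.
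\item Theorem \ref{thm:twin} also covers nondegenerate curves that are not analytic; see \S\ref{sec:final}.
\end{enumerate}

The idea of the proof is to measure a rational subspace, at each future time of the diagonal flow, by its largest covolume over Bob's current interval. Alice keeps the logarithm of this quantity above a threshold that is a convex function of the codimension. At any given time, at most one subspace of each dimension can then be close to its threshold (Proposition \ref{prop:unique}). She avoids the few short intervals on which the covolume of that subspace is much smaller than its maximum, and this preserves all the thresholds (Proposition \ref{prop:safe}). The threshold for lines leaves only boundedly many inhomogeneous approximations at each scale, and she avoids these too.

Several ingredients have earlier sources. Suprema of covolumes and sublevel estimates such as Lemma \ref{lem:sublevel} come from Kleinbock and Margulis \cite{KM}. The use of Lemma \ref{lem:covol} with weights quadratic in the dimension goes back to Eskin, Margulis and Mozes \cite{EMM}, and the uniqueness it yields is familiar from the canonical filtration of a lattice \cite{Gr}. Lemma \ref{lem:game} is a form of the potential game of Fishman, Simmons and Urba\'nski \cite[Appendix C]{FSU}. Controlling many future times at once is a central idea of \cite{BNY22}. A dichotomy for subspaces that stay small under a long shear, related to the second half of Proposition \ref{prop:unique}, appears in \cite[\S4.1]{Wu}. Subtracting two inhomogeneous approximations is the device of \cite{ABV,DS}. What is new here is the system of thresholds \eqref{eq:slack}, with Propositions \ref{prop:unique} and \ref{prop:safe}. All the lemmas are proved below.

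\section{Preliminaries}\label{sec:prelim}

Apart from $U$, all intervals are compact and have positive length, denoted by $|\cdot|$. The norm $\|\cdot\|$ is Euclidean, on vectors and on exterior powers.

\begin{definition}[\cite{McM}]
In the absolute game, Bob first picks $\beta\in(0,1/3)$ and an interval $B_0$. Given $B_k$, Alice deletes an interval $A_k$ with $|A_k|\le\beta|B_k|$, and Bob picks an interval $B_{k+1}\subset B_k\setminus A_k$ with $|B_{k+1}|\ge\beta|B_k|$. A set $S$ is absolute winning on $U$ if Alice can always force $\bigcap_kB_k$ to meet $S\cup(\R\setminus U)$.
\end{definition}

The first lemma lets Alice avoid countably many intervals at each turn. Given $\beta$, define $\gamma,\eta>0$ by $\beta^{-2\gamma}=3/2$ and $4\eta=(\beta/2)^\gamma$.

\begin{lemma}\label{lem:game}
Let $I_0$ be Bob's current interval. Suppose that each interval $I\subset I_0$ is assigned a countable family $\mathcal A(I)$ of intervals with
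\begin{equation}\label{eq:budget}
\sum_{A\in\mathcal A(I)}|A|^\gamma\le\eta|I|^\gamma.
\end{equation}
Denote by $I_m$ Bob's interval after $2m$ further turns. Then Alice can ensure that
\begin{equation}\label{eq:ratio}
\beta^2|I_m|\le|I_{m+1}|\le|I_m|/2\qquad(m\ge0),
\end{equation}
and that the point $x_\infty$ of $\bigcap_mI_m$ lies in no member of any $\mathcal A(I_m)$.
\end{lemma}

\begin{proof}
Let $\Phi_m$ be the sum of $|A|^\gamma$ over the members of $\mathcal A(I_0),\dots,\mathcal A(I_m)$ that meet $I_m$. Alice maintains the inequality $\Phi_m\le4\eta|I_m|^\gamma$, which holds for $m=0$. It implies that each interval counted in $\Phi_m$ has $|A|\le\beta|I_m|/2$.

Place a mass $|A|^\gamma$ at one point of each such $A$, and let $y$ be a median of the resulting finite measure. Alice deletes the interval of length $\beta|I_m|$ centered at $y$. Bob's reply lies on one side of it, and can meet only those $A$ whose mass was placed strictly on that side of $y$. These have total mass at most $\Phi_m/2$. Next Alice deletes an interval around the midpoint of Bob's reply. This gives \eqref{eq:ratio}, and
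\[
\Phi_{m+1}\le2\eta|I_m|^\gamma+\eta|I_{m+1}|^\gamma\le4\eta|I_{m+1}|^\gamma.
\]
A member $A$ containing $x_\infty$ would have $|A|\le\beta|I_m|/2$ for all large $m$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:sublevel}
Let $\varphi$ be $C^n$, with $\Wr_\varphi\neq0$ throughout an interval $J$. For every sufficiently short interval $I_0\subset J$ there is $D\ge1$ with the following property. If $f$ is a linear combination of $1,\varphi_1,\dots,\varphi_n$, $I\subset I_0$ is an interval and $\rho\ge0$, then
\begin{equation}\label{eq:sublevel}
\{x\in I:|f(x)|<e^{-\rho}\max\nolimits_I|f|\}
\end{equation}
is covered by at most $D$ intervals of length $De^{-\rho/D}|I|$.
\end{lemma}

\begin{proof}
Take $|I_0|\le1$ so small that, by uniform continuity, the matrices $(\varphi_i^{(j)}(y_j))_{1\le i,j\le n}$ with $y_1,\dots,y_n\in I_0$ have uniformly bounded inverses. Then
\begin{equation}\label{eq:top}
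\max\nolimits_{I_0}|f^{(n)}|\ll\max_{1\le j\le n}|f^{(j)}(y_j)|.
\end{equation}
In this proof the implied constants depend only on $\varphi$ and $I_0$.

Put $\mu=e^{-\rho}\max_I|f|$. Suppose that \eqref{eq:sublevel} contains $n+1$ points at mutual distances at least $\delta|I|$, so that $\delta\le1$ and $\mu>0$. The mean value theorem for divided differences gives $y_0,\dots,y_n\in I$ with $|f^{(j)}(y_j)|\ll\mu(\delta|I|)^{-j}$. Starting from \eqref{eq:top}, and integrating from $y_{n-1},\dots,y_0$ in turn, we get
\[
\max\nolimits_I|f^{(j)}|\ll\mu\delta^{-n}|I|^{-j}\qquad(j=n,n-1,\dots,0).
\]
For $j=0$ this says that $\delta\le C_0e^{-\rho/n}$, with $C_0$ a constant. So for $\delta=2C_0e^{-\rho/n}$, a maximal $\delta|I|$-separated subset of \eqref{eq:sublevel} has at most $n$ points. The intervals of length $2\delta|I|$ centered at them cover \eqref{eq:sublevel}. Take $D=\max\{n,4C_0\}$.
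\end{proof}

For a rational subspace $V\subset\R^{n+1}$, let $\bv_V$ be the exterior product of a basis of $V\cap\Z^{n+1}$. It is defined up to sign, and $\bv_{\{0\}}=1$.

\begin{lemma}\label{lem:covol}
For $g\in\mathrm{SL}_{n+1}(\R)$ and rational subspaces $V,W$,
\[
\|g\bv_{V\cap W}\|\,\|g\bv_{V+W}\|\le\|g\bv_V\|\,\|g\bv_W\|.
\]
\end{lemma}

\begin{proof}
Put $\omega=g\bv_{V\cap W}$. By extending a basis of $V\cap W\cap\Z^{n+1}$, write $g\bv_V=\omega\wedge\xi$ and $g\bv_W=\omega\wedge\zeta$. Then $\omega\wedge\xi\wedge\zeta$ is a nonzero integer multiple of $g\bv_{V+W}$. These three products do not change if the factors of $\xi$ and $\zeta$ are projected to the orthogonal complement of $g(V\cap W)$. After this projection,
$\|\omega\|\|\omega\wedge\xi\wedge\zeta\|\le\|\omega\|^2\|\xi\|\|\zeta\|=\|\omega\wedge\xi\|\|\omega\wedge\zeta\|$.
\end{proof}

\subsection{Notations and auxiliary results}

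Assume the hypotheses of Theorem \ref{thm:twin}, order the coordinates so that $r_1\ge\dots\ge r_n$, and let Bob choose $\beta$ and $B_0$.

In finitely many turns Alice can exclude any finite set, and can make Bob's interval as short as she wishes. She first excludes the finite endpoints of $U$. If Bob's interval is now disjoint from $U$, she has won, so suppose that it lies in $U$. She then excludes the finitely many zeros of $\Wr_\varphi$ in it. The resulting interval contains finitely many zeros of $\varphi_1'$: at an accumulation point, Rolle's theorem would give $\varphi_1'=\dots=\varphi_1^{(n)}=0$, hence $\Wr_\varphi=0$. She excludes these as well. Finally she reaches an interval $I_0$, with $|I_0|\le1$, to which Lemma \ref{lem:sublevel} applies.

The functions $1,\varphi_1,\dots,\varphi_n$ are linearly independent on $I_0$, because $\Wr_\varphi\ne0$ there. Moreover, for some $L\ge1$, all the $\varphi_i$ and $\theta_i$ are $L$-Lipschitz on $I_0$ and
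\begin{equation}\label{eq:L}
|\varphi_1(x)-\varphi_1(y)|\ge|x-y|/L\qquad(x,y\in I_0).
\end{equation}
From now on we use only these facts and the conclusion of Lemma \ref{lem:sublevel}. They remain true, and $S$ is unchanged, when the coordinates of weight zero are dropped. So we may assume that
\[
1\ge r_1\ge\dots\ge r_n>0.
\]
Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ will depend only on $\br,\varphi,\beta,I_0,D,L$.

Write $\R^{n+1}=\R\be_0\oplus\R^n$, and define the matrices of determinant one
\[
a(t):=\diag\{e^{-t},e^{r_1t},\dots,e^{r_nt}\},\quad
u(\by):=\begin{pmatrix}1&0\\ \by&\mathrm I_n\end{pmatrix},\quad
g_t(x):=a(t)u(\varphi(x)).
\]
Thus $g_t(x)(q,\bp)$ has coordinates $e^{-t}q$ and $e^{r_it}(q\varphi_i(x)+p_i)$. For $1\le k\le n$, each element of $\bigwedge^k\R^{n+1}$ is an orthogonal sum $\be_0\wedge\xi+\zeta$, with $\xi\in\bigwedge^{k-1}\R^n$ and $\zeta\in\bigwedge^k\R^n$. We have
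\begin{equation}\label{eq:u}
u(\by)(\be_0\wedge\xi+\zeta)=\be_0\wedge\xi+(\zeta+\by\wedge\xi),
\end{equation}
and, for $\tau\ge0$,
\begin{equation}\label{eq:a}
\|a(-\tau)(\be_0\wedge\xi)\|\le e^\tau\|\xi\|,\qquad\|a(-\tau)\zeta\|\le e^{-r_n\tau}\|\zeta\|.
\end{equation}

For an interval $I\subset I_0$, numbers $t,\rho\ge0$ and a rational subspace $V$, put
\begin{align*}
h_{I,t}(V)&:=\max_{x\in I}\log\|g_t(x)\bv_V\|,\\
E_{I,t}(V,\rho)&:=\{x\in I:\log\|g_t(x)\bv_V\|<h_{I,t}(V)-\rho\}.
\end{align*}
Note that $h_{I,t}(\{0\})=h_{I,t}(\R^{n+1})=0$.

\begin{lemma}\label{lem:height}
There is $C\ge1$ such that the following hold for all $I,t,\rho$ as above and all rational subspaces $V,W$.
\begin{enumerate}
\item[(i)] $E_{I,t}(V,\rho)$ is covered by at most $D$ intervals of length $De^{-\rho/D}|I|$.
\item[(ii)] $h_{I',t}(V)\ge h_{I,t}(V)-C$ for every interval $I'\subset I$ with $|I'|\ge\beta^2|I|$.
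\item[(iii)] $h_{I,t}(V\cap W)+h_{I,t}(V+W)\le h_{I,t}(V)+h_{I,t}(W)+C$.
\item[(iv)] $h_{I_0,t}(V)\ge r_nt-C$ if $1\le\dim V\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ be the unit vector in the direction of $g_t(x)\bv_V$ at a point $x\in I$ where the norm is largest. By \eqref{eq:u}, the function $f(x)=\langle g_t(x)\bv_V,\omega\rangle$ is a linear combination of $1,\varphi_1,\dots,\varphi_n$. Since $E_{I,t}(V,\rho)$ lies in the set \eqref{eq:sublevel}, we get (i).

Fix $\rho_0$ with $2D^2e^{-\rho_0/D}<\beta^2$, and take $C\ge2\rho_0$. By (i), the set $E_{I,t}(V,\rho_0)$ does not cover $I'$, which gives (ii). Likewise, some $x\in I$ lies in neither $E_{I,t}(V\cap W,\rho_0)$ nor $E_{I,t}(V+W,\rho_0)$. Lemma \ref{lem:covol} with $g=g_t(x)$ gives (iii).

For (iv), let $k=\dim V$ and consider the seminorm
\[
\be_0\wedge\xi+\zeta\longmapsto\max_{x\in I_0}\|\zeta+\varphi(x)\wedge\xi\|
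\]
on $\bigwedge^k\R^{n+1}$. Where it vanishes, linear independence gives $\zeta=0$ and $\by\wedge\xi=0$ for all $\by\in\R^n$. Then $\xi=0$, as $k-1<n$. So it is a norm, and it has a positive lower bound on nonzero integer vectors. Now apply \eqref{eq:u}, and note that $a(t)$ expands $\bigwedge^k\R^n$ by at least $e^{r_nt}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Put $N:=(n+1)^2$ and $\epsilon:=r_n/(20N^2)$. Let $K\ge4C$ be a large number and $c\in(0,1)$ a small one. They are chosen in \S\ref{sec:strategy}, and implied constants never depend on them. For an interval $I\subset I_0$ and $t\in\Z$, define
\[
s=s(I,t):=(1+r_1)t+\log|I|,\qquad\lambda=\lambda(I,t):=K+\epsilon s.
\]
The integer $t$ is called \textit{active} for $I$ if $s\ge0$. In that case $t\ge0$. For an active $t$ and a rational subspace $V$ of codimension $j$, define the \textit{threshold} $P_j$ and the \textit{slack} $\sigma_{I,t}(V)$ by
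\begin{equation}\label{eq:slack}
P_j=P_j(I,t):=j^2\epsilon s-j(n+1-j)K,\qquad\sigma_{I,t}(V):=h_{I,t}(V)-P_j.
\end{equation}
Thus $P_j$ is a quadratic polynomial in $j$ with leading coefficient $\lambda$, and it does not increase when $I$ shrinks. Also $\sigma_{I,t}(\R^{n+1})=0$ and $\sigma_{I,t}(\{0\})=-N\epsilon s$.

\begin{definition}
The interval $I$ is safe if $\sigma_{I,t}(V)\ge0$ for every active $t$ and every rational subspace $V\ne\{0\}$. For an active $t$, a rational subspace $V$ is critical for $(I,t)$ if $1\le\dim V\le n$ and $\sigma_{I,t}(V)<\lambda/2$.
\end{definition}

The next proposition is the key step.

\begin{proposition}\label{prop:unique}
Let $K$ be sufficiently large. If $I$ is safe and $t$ is active for $I$, then at most one subspace of each dimension is critical for $(I,t)$.
\end{proposition}

\begin{proof}
Suppose that $V\neq W$ are critical and have codimension $j$. Then $V\cap W$ and $V+W$ have codimensions $j+i$ and $j-i$ for some $i\ge1$. Since $P_{j+i}+P_{j-i}=2P_j+2i^2\lambda$, Lemma \ref{lem:height}(iii) gives
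\[
\sigma_{I,t}(V\cap W)+\sigma_{I,t}(V+W)\le\sigma_{I,t}(V)+\sigma_{I,t}(W)-2\lambda+C<C-\lambda<0.
\]
As $I$ is safe, this forces $V\cap W=\{0\}$ and $-N\epsilon s<C-\lambda$. Hence $s>K-C$ is as large as we please, and
\begin{equation}\label{eq:M}
M:=e^{N\lambda}\ll e^{N^2\epsilon s}=e^{r_ns/20}.
\end{equation}
By criticality and by safety, respectively,
\begin{equation}\label{eq:bounds}
h_{I,t}(V),\ h_{I,t}(W)\le\log M,\qquad h_{I,t'}(V')\ge-NK\ge-\log M
\end{equation}
for every active $t'$ and every rational subspace $V'\ne\{0\}$.

Choose $x\in I$ with $\|g_t(x)\bv_{V+W}\|\ge M^{-1}$, and $y\in I$ with $|x-y|\ge|I|/2$. Then $g_t(y)=u(\bw)g_t(x)$, where $w_i=e^{(1+r_i)t}(\varphi_i(y)-\varphi_i(x))$. By \eqref{eq:L}, $\|\bw\|\gg e^s$. We will show that both $g_t(x)V$ and $g_t(x)W$ nearly contain the direction of $\bw$.

By \eqref{eq:u} and \eqref{eq:bounds}, for $z\in I$ we can write
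\[
g_t(z)\bv_V=\be_0\wedge\xi+\zeta(z),\qquad\|\zeta(z)\|\le M,
\]
where $\xi$ does not depend on $z$. Moreover,
\[
\|\bw\wedge\xi\|=\|\zeta(y)-\zeta(x)\|\le2M.
\]
To bound $\xi$ from below, go back in time by $\tau=\lfloor s/2\rfloor$. The time $t-\tau$ is still active, because $1+r_1\le2$. So \eqref{eq:bounds} and \eqref{eq:a} give
\[
M^{-1}\le\max_{z\in I}\|a(-\tau)g_t(z)\bv_V\|\le e^\tau\|\xi\|+e^{-r_n\tau}M.
\]
By \eqref{eq:M}, the last term is at most $M^{-1}/2$ when $s$ is large. Hence $\|\xi\|\ge e^{-s/2}M^{-1}/2$.

The space $g_t(x)V$ has a basis in which every vector but the first lies in $\R^n$. So $\xi$ is a multiple of the exterior product of a basis of $g_t(x)V\cap\R^n$ (the empty product if $\dim V=1$). Therefore
\[
\dist\Big(\frac{\bw}{\|\bw\|},\,g_t(x)V\Big)\le\frac{\|\bw\wedge\xi\|}{\|\bw\|\,\|\xi\|}\ll M^2e^{-s/2}.
\]
The same bound holds for $W$. Thus some unit vector of $g_t(x)V$ is within $O(M^2e^{-s/2})$ of $g_t(x)W$. Completing it to an orthonormal basis of $g_t(x)V$, we find
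\[
\|g_t(x)(\bv_V\wedge\bv_W)\|\ll M^2e^{-s/2}\,\|g_t(x)\bv_V\|\,\|g_t(x)\bv_W\|\le M^4e^{-s/2}.
\]
The left side is at least $M^{-1}$, since $\bv_V\wedge\bv_W$ is a nonzero integer multiple of $\bv_{V+W}$. With \eqref{eq:M} we get $e^{s/2}\ll M^5\ll e^{s/4}$. This is false for large $K$.
\end{proof}

We turn to the shift. For an interval $I\subset I_0$, let $\Delta_\ta(I)$ be the set of $x\in I$ for which some $(q,\bp)\in\Z^{n+1}$ satisfies
\begin{equation}\label{eq:system}
\begin{gathered}
|q|\ge2L^2,\qquad\beta^2\le|q|^{1+r_1}|I|\le1,\\
|q\varphi_i(x)+p_i-\theta_i(x)|\le c|q|^{-r_i}\qquad(1\le i\le n).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:inhom}
If $I$ is safe, then $\Delta_\ta(I)$ is covered by $O(e^{n(n+1)K})$ intervals of length $4L\beta^{-2}c|I|$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of $(q,\bp)\in\Z^{n+1}$ that satisfy \eqref{eq:system} for some $x\in I$. Let $t$ be the least active time, so that $0\le s<2$. If $(q,\bp)\in Z$, then $|q|\asymp e^t$ and $|q||I|\le|q|^{-r_1}\le|q|^{-r_i}$. Hence, for every $y\in I$,
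\[
|q\varphi_i(y)+p_i-\theta_i(y)|\le|q|^{-r_i}+2L|q||I|\ll e^{-r_it}.
\]
The term $\theta_i(y)$ cancels when two elements of $Z$ are subtracted. So $Z$ has diameter $O(1)$ in the norm $\|\bz\|_*:=\max_{y\in I}\|g_t(y)\bz\|$ on $\R^{n+1}$. On the other hand, safety applied to lines gives $\|\bz\|_*\ge e^{P_n}\ge e^{-nK}$ for all nonzero $\bz\in\Z^{n+1}$. Comparing volumes of balls in this norm, we obtain $\#Z\ll e^{n(n+1)K}$.

If $x,y\in I$ satisfy \eqref{eq:system} with the same $(q,\bp)$, then the case $i=1$ and \eqref{eq:L} give
\[
2c|q|^{-r_1}\ge\Big(\frac{|q|}L-L\Big)|x-y|\ge\frac{|q|}{2L}|x-y|.
\]
So $|x-y|\le4Lc|q|^{-1-r_1}\le4L\beta^{-2}c|I|$.
\end{proof}

\subsection{The strategy}\label{sec:strategy}

If $I\subset I_0$ is not safe, put $\mathcal A(I)=\emptyset$. If $I$ is safe, let $\mathcal A(I)$ consist of the intervals, given by Lemmas \ref{lem:height}(i) and \ref{lem:inhom}, that cover
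\begin{itemize}
\item the sets $E_{I,t}(V,\lambda(I,t)/4)$, for all active $t$ and all $V$ critical for $(I,t)$;
\item the set $\Delta_\ta(I)$.
\end{itemize}
Number the active times in increasing order by $k=0,1,2,\dots$. The $k$th one has $\lambda\ge K+\epsilon k$, and by Proposition \ref{prop:unique} it has at most $n$ critical subspaces. Therefore
\[
\sum_{A\in\mathcal A(I)}\Big(\frac{|A|}{|I|}\Big)^\gamma\ll\sum_{k\ge0}e^{-\gamma(K+\epsilon k)/(4D)}+e^{n(n+1)K}c^\gamma.
\]
Fix $K$ large, and then $c$ small, so that \eqref{eq:budget} holds for every $I\subset I_0$. Alice now plays as in Lemma \ref{lem:game}. This produces intervals $I_0\supset I_1\supset\cdots$ and a point $x_\infty$.

\begin{proposition}\label{prop:safe}
Every $I_m$ is safe.
\end{proposition}

\begin{proof}
Since $\R^{n+1}$ always has slack $0$, we need only consider rational subspaces $V$ of codimension $1\le j\le n$.

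If $t$ is active for $I_0$, then $s(I_0,t)\le2t$. So, at $(I_0,t)$, Lemma \ref{lem:height}(iv) gives
\[
P_j+\lambda/2\le N\epsilon s-K/2\le r_nt-C\le h_{I_0,t}(V).
\]
Thus no subspace is critical for $(I_0,t)$. In particular, $I_0$ is safe.

Suppose that $m\ge1$ and that $I_0,\dots,I_{m-1}$ are safe. Fix $V$ and a time $t$ that is active for $I_m$, and hence for all the earlier intervals. Write $\sigma_l=\sigma_{I_l,t}(V)$ and $\lambda_l=\lambda(I_l,t)$. Let $l$ be the first index less than $m$ such that $V$ is critical for $(I_l,t)$, and put $l=m$ if there is none. Then $l\ge1$, and $V$ is not critical for $(I_{l-1},t)$. Thresholds do not increase when the interval shrinks, so \eqref{eq:ratio} and Lemma \ref{lem:height}(ii) give
\[
\sigma_l\ge\sigma_{l-1}-C\ge\lambda_{l-1}/2-C\ge\lambda_l/4.
\]
If $l=m$, we are done. Otherwise $I_l$ is safe and $V$ is critical for $(I_l,t)$, so the strategy ensures that $x_\infty\notin E_{I_l,t}(V,\lambda_l/4)$. Since $x_\infty\in I_m\subset I_l$,
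\[
h_{I_m,t}(V)\ge\log\|g_t(x_\infty)\bv_V\|\ge h_{I_l,t}(V)-\lambda_l/4.
\]
Hence $\sigma_m\ge\sigma_l-\lambda_l/4\ge0$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:twin}}

By Proposition \ref{prop:safe} and the choice of $\mathcal A(I_m)$, the point $x_\infty$ lies in none of the sets $\Delta_\ta(I_m)$. Let $q$ be an integer with $|q|\ge2L^2$ and $|q|^{1+r_1}|I_0|>1$. Take the least $m$ with $|q|^{1+r_1}|I_m|\le1$. By \eqref{eq:ratio}, we also have $|q|^{1+r_1}|I_m|\ge\beta^2$. As $x_\infty\notin\Delta_\ta(I_m)$, there is an $i$ with $|q\varphi_i(x_\infty)-\theta_i(x_\infty)|_\Z>c|q|^{-r_i}$. Therefore
\[
|q|\max_{1\le i\le n}|q\varphi_i(x_\infty)-\theta_i(x_\infty)|_\Z^{1/r_i}\ge c^{1/r_n}
\]
for all large $|q|$. So $x_\infty\in S$, and Alice wins. This proves Theorem \ref{thm:twin}, and with it Theorem \ref{thm:main}.\qed

\section{Final Remark}\label{sec:final}

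In the sense of \cite{KM}, a curve $\varphi$ is nondegenerate at $x_0$ if, for some $l$, it is $C^l$ near $x_0$ and $\varphi'(x_0),\dots,\varphi^{(l)}(x_0)$ span $\R^n$. Theorem \ref{thm:twin} applies to every curve that is nondegenerate at each point of $U$.

To see this, note that $l\ge n$, and that an affine change of coordinates in $\R^n$ multiplies $\Wr_\varphi$ by a nonzero constant. After such a change, $\varphi_i(x_0+z)=z^{k_i}+o(z^{k_i})$ with $1\le k_1<\dots<k_n\le l$. Then
\[
\lim_{z\to0}z^{j-k_i}\varphi_i^{(j)}(x_0+z)=k_i(k_i-1)\cdots(k_i-j+1)\qquad(1\le i,j\le n),
\]
by Taylor's theorem if $j\le k_i$, and because both sides vanish if $j>k_i$. The matrix of these limits has determinant $\prod_ik_i\prod_{i<i'}(k_{i'}-k_i)\ne0$. So $\Wr_\varphi$ has no zero in a punctured neighborhood of $x_0$.

In particular, $\Bad(\br)$ is absolute winning on all such curves. The winning property was conjectured by Badziahin and Velani (see \cite[Conjecture B]{BV14} and \cite[Problem 1]{BNY22}). For $n\ge3$ we know of no earlier proof without analyticity.

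\end{document}
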